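\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\OK}{\mathcal O}
\newcommand{\Sh}{\mathcal S_h}
\newcommand{\g}{\boldsymbol g}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\Y}{\boldsymbol Y}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\title[A counting proof of the Liouville-type inequality]
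{A counting proof of the Liouville-type inequality for values of Mahler $M$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville-type inequality of Adamczewski and
Faverjon for values of Mahler functions, with the same exponents. A count of
subset sums replaces elimination theory. No multiplicity estimate, algebraic
independence theorem, or removal of singularities is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $q\ge2$ and write $\Qb$ for the algebraic closure of $\Q$ in $\C$.
A series $f\in\Qb[[z]]$ is called an \emph{$M_q$-function} when
\begin{equation}\label{eq:mahler}
p_0(z)f(z)+p_1(z)f(z^q)+\cdots+p_m(z)f(z^{q^m})=0
\end{equation}
for some polynomials $p_i\in\Qb[z]$ with $p_0p_m\ne0$. The series
$\sum_{n\ge0}z^{q^n}$ is one, as is the generating series of any $q$-automatic
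sequence of algebraic numbers. Such a series converges near $0$ and extends
meromorphically to the open unit disk. For $\alpha\in\Qb$, let
$\mathbf M_{q,\alpha}$ be the set of values at $\alpha$ of the $M_q$-functions
that are defined there, and let $\mathbf M$ be the union of these sets over all
$q$ and $\alpha$. We always take $0<|\alpha|<1$. Other points give only algebraic
values, because a non-rational $M_q$-function cannot be continued across the unit
circle \cite{BCR}.

Adamczewski and Faverjon recently settled an old question about these numbers
\cite[Thm.~1.1]{AF26}.

\begin{thm}\label{thm:Lnumbers}
The set $\mathbf M$ contains no Liouville number.
\end{thm}

For algebraic numbers $\xi_1,\ldots,\xi_r$, Liouville's inequality
\cite[Chap.~3]{Wa} provides a constant $C$ such that
\begin{equation}\label{eq:liouville}
|P(\xi_1,\ldots,\xi_r)|\ge H(P)^{-C}e^{-Cd}
\end{equation}
whenever $P\in\Z[X_1,\ldots,X_r]$ has total degree $d$ and the left-hand side is
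nonzero. Here $H(P)$ is the largest modulus of a coefficient of $P$.
Theorem~\ref{thm:Lnumbers} comes from the following extension of
\eqref{eq:liouville}, which is their main theorem \cite[Thm.~1.2]{AF26}.

\begin{thm}\label{thm:main}
Given $\xi_1,\ldots,\xi_r\in\mathbf M_{q,\alpha}$, there are constants
$C,\tau>0$ such that every $P\in\Z[X_1,\ldots,X_r]$ of total degree $d$ with
$P(\xi_1,\ldots,\xi_r)\ne0$ satisfies
\[
|P(\xi_1,\ldots,\xi_r)|\ge H(P)^{-Cd^{\tau}}e^{-Cd^{2\tau+2}}.
\]
\end{thm}

We prove this theorem, with the value of $\tau$ found in \cite{AF26}, using no
Diophantine result other than Siegel's lemma and Liouville's inequality. The idea
is to count orders of magnitude. In a field of given transcendence degree there
are few numbers of bounded degree and height. They can have only few different
orders of magnitude, since numbers of very different sizes have distinct subset
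sums. On the other hand, products of the small numbers supplied by Mahler's method
attain every order of magnitude in a range so long that this upper bound is
reached up to a constant factor. If a nonzero value $\theta$ of $P$ were too
small, multiplication by $1,\theta,\theta^2,\ldots$ would produce many disjoint
copies of that range, and the bound would be exceeded.

Section~\ref{sec:statements} discusses earlier work and states a general
criterion (Theorem~\ref{thm:criterion}) and the precise form of
Theorem~\ref{thm:main} (Theorem~\ref{thm:precise}). They are proved in
Sections~\ref{sec:criterion} and~\ref{sec:mahler}. Section~\ref{sec:class}
derives Theorem~\ref{thm:Lnumbers}, and Section~\ref{sec:last} records two
by-products.

\section{Statement of Theorems~\ref{thm:criterion} and~\ref{thm:precise}}
\label{sec:statements}

Before the work of Adamczewski and Faverjon, cases of Theorem~\ref{thm:Lnumbers}
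had been obtained by Galochkin \cite{Ga} for equations of order one, by
Adamczewski and Cassaigne \cite{AC} for automatic numbers, and by Bell, Bugeaud
and Coons \cite{BBC} for series with integer coefficients at points $1/b$.
Building on work of Nesterenko \cite{Ne}, Becker \cite{Be91} and Nishioka
\cite{Ni91} proved measures for algebraically independent solutions of a Mahler
system at a regular point. The shape of the bound in Theorem~\ref{thm:main} is
Nishioka's. We refer to \cite[Sec.~2]{AF26} for a fuller history, including the
contributions of Philippon, Zorin and Fernandes.

The proof in \cite{AF26}, first given in the preprint \cite{AF25}, rests on four
ingredients.
\begin{enumerate}[label=(\roman*)]
\item Elimination theory: Chow forms, an arithmetic B\'ezout theorem, and an
induction on the height of an ideal, carried out in two ranges of parameters.
\item Nishioka's theorem on the transcendence degree of the values
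\cite[Thm.~4.2.1]{Ni96}.
\item The existence of Mahler equations that are regular at $\alpha$
\cite{AF24}, which depends on the lifting theorem \cite{Ph15,AF17}.
\item A multiplicity estimate (\cite[Thm.~4.3]{Ni96}, \cite[Thm.~V.1.1]{Fe}),
which is also proved by elimination.
\end{enumerate}
There is a proof of Nishioka's theorem without elimination \cite{AF23}. According
to \cite[Rem.~2.2]{AF26}, it should lead to a measure as well, but to a weaker
one.

We use none of (i)--(iv). The first three are replaced by the criterion below.
From now on, $\log$ is the logarithm to base $2$, and the \emph{length} $L(U)$ of
a polynomial $U$ is the sum of the moduli of its coefficients.

\begin{thm}\label{thm:criterion}
Let $t$ and $c$ be positive integers, and let $\bxi\in\C^s$ satisfy
$\trdeg_\Q\Q(\bxi)\le t$. Assume that, for all positive integers $N$ and $h$ with
$h\ge N^{t+1}$, there is $U\in\Z[X_1,\ldots,X_s]$ such that
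\begin{equation}\label{eq:hyp}
\begin{gathered}
\deg U\le cN,\qquad \log L(U)\le cNh,\\
N^{t+1}h\le-\log|U(\bxi)|\le cN^{t+1}h.
\end{gathered}
\end{equation}
Then there is a constant $C$ such that every $P\in\Z[X_1,\ldots,X_s]$ of total
degree $d$ with $P(\bxi)\ne0$ satisfies
\[
-\log|P(\bxi)|\le C\bigl(d^{t}\log H(P)+d^{2t+2}\bigr).
\]
\end{thm}

\begin{rem}
Criteria of this general kind go back to Nesterenko \cite{Ne} and Philippon
\cite{Ph86}, and T\"opfer \cite{To} axiomatized Nesterenko's method with Mahler
functions in view. All of them use elimination. For linear independence, Fischler
and Zudilin \cite{FZ} gave a simple proof of Nesterenko's criterion by the
geometry of numbers, and Chantanasiri \cite{Ch} derived criteria for algebraic
independence from that approach. The counting proof given here is, to our
knowledge, new.
\end{rem}

We apply the criterion to prove the following statement, which is
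\cite[Thm.~2.3]{AF26}. It contains Theorem~\ref{thm:main} (replace $\tau$ by $1$
if $\tau=0$).

\begin{thm}\label{thm:precise}
Let $f_1,\ldots,f_r$ be $M_q$-functions, none of which has a pole at the
algebraic point $\alpha$, where $0<|\alpha|<1$. Put
\[
\tau=\trdeg_{\Qb(z)}\bigl(f_i(z^{q^\ell}):1\le i\le r,\ \ell\ge0\bigr).
\]
There is a constant $C>0$ such that, for every $P\in\Z[X_1,\ldots,X_r]$ of total
degree $d$, either $P(f_1(\alpha),\ldots,f_r(\alpha))=0$ or
\[
|P(f_1(\alpha),\ldots,f_r(\alpha))|\ge H(P)^{-Cd^{\tau}}e^{-Cd^{2\tau+2}}.
\]
\end{thm}

\begin{rem}\label{rem:system}
Suppose that $(f_1,\ldots,f_r)$ solves a system $Y(z^q)=\mathcal A(z)Y(z)$ with
$\mathcal A\in\mathrm{GL}_r(\Qb(z))$, and that $\alpha$ is \emph{regular}: the
matrix $\mathcal A$ is defined and invertible at every $\alpha^{q^k}$, $k\ge0$.
Then the $f_i$ are $M_q$-functions with no pole at $\alpha$, and
$\tau=\trdeg_{\Qb(z)}(f_1,\ldots,f_r)$. So Theorem~\ref{thm:precise} also
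contains \cite[Thm.~2.1]{AF26}.
\end{rem}

Theorem~\ref{thm:criterion} asks only for an upper bound on the transcendence
degree, which is why (ii) is not needed. It also allows the polynomials $U$ to
ignore some coordinates of $\bxi$. We can therefore construct them at a point
$\alpha^{q^\ell}$ beyond all singularities and simply append the numbers
$f_i(\alpha)$ to $\bxi$, which disposes of (iii). As for (iv), we do not bound the
order of vanishing of every auxiliary function. If the one we start with vanishes
too much, we use the functional equation to lower its order
(Lemma~\ref{lem:aux}).

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

\subsection{Two lemmas on orders of magnitude}

For positive integers $N$ and $h$, put
\[
\Sh(N)=\{U(\bxi):U\in\Z[X_1,\ldots,X_s],\ \deg U\le N,\ \log L(U)\le Nh\}.
\]
These sets contain $1$, increase with $N$, and satisfy
\begin{equation}\label{eq:product}
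\Sh(N)\cdot\Sh(N')\subset\Sh(N+N').
\end{equation}
A \emph{chain} is a finite sequence of nonzero complex numbers $x_1,\ldots,x_n$
with $|x_{i+1}|\le|x_i|/2$ for all $i<n$. The constants $c_1$ and $c_2$ below do
not depend on $N$ or $h$.

\begin{lem}\label{lem:few}
Assume that $\trdeg_\Q\Q(\bxi)\le t$, where $t\ge0$. There is a constant $c_1$
such that every chain in $\Sh(N)$ has at most $c_1N^{t+1}h$ terms.
\end{lem}

\begin{lem}\label{lem:many}
Under the assumptions of Theorem~\ref{thm:criterion}, there is a positive integer
$c_2$ with the following property. If $h\ge N^{t+1}$, then for each integer $n$
with $0\le n\le N^{t+1}h$ there is $x_n\in\Sh(c_2N)$ such that
\[
2^{-n-1}<|x_n|\le2^{-n}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $d\ge1$. Fix an integer $M>2c_1(c_2+1)^{t+1}$, independent of
$P$, and put $N=Md$. Let $h$ be the least even integer with
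\[
h\ge N^{t+1}+d^{-1}\log L(P),
\]
and put $T=N^{t+1}h$. The nonzero number $\theta=P(\bxi)$ lies in $\Sh(d)$.

Suppose that $|\theta|\le2^{-T}$. With the $x_n$ of Lemma~\ref{lem:many}, we have
$|x_{n+2}|<|x_n|/2$ and $|\theta x_0|\le 2^{-T}<|x_{T-2}|/2$. Hence the blocks
\[
\theta^ix_0,\ \theta^ix_2,\ \theta^ix_4,\ \ldots,\ \theta^ix_{T-2}
\qquad(i=0,1,\ldots,M-1),
\]
written one after another, form a chain with $MT/2$ terms. By
\eqref{eq:product}, it lies in $\Sh((c_2+1)N)$. Lemma~\ref{lem:few} gives
$MT/2\le c_1(c_2+1)^{t+1}T$, contrary to the choice of $M$.

Thus $-\log|\theta|<T$. Since $L(P)\le(d+1)^sH(P)\le2^{sd}H(P)$, we have
\[
T\le(Md)^{t+1}\bigl((Md)^{t+1}+d^{-1}\log H(P)+s+2\bigr),
\]
and the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:few}}

We begin with the usual way of measuring elements of a finitely generated field
(compare \cite[Chap.~V]{La}). It will be used again in Section~\ref{sec:mahler}.

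\begin{lem}\label{lem:coord}
Let $F=\Q(\eta_1,\ldots,\eta_s)$ be a field of transcendence degree at most $t$
over $\Q$. Let $V_N$ be the $\Q$-span of the monomials of degree at most $N$ in
the $\eta_i$. There is a constant $c_0$ such that, for every $N\ge1$, some
injective linear map $V_N\to\Q^D$ with $D\le c_0N^t$ sends each of these
monomials to an integer vector with entries of modulus at most $2^{c_0N}$. In
particular, $\dim_\Q V_N\le c_0N^t$.
\end{lem}

\begin{proof}
Let $\boldsymbol y$ be a transcendence basis of $F$, and fix a basis of $F$ over
$\Q(\boldsymbol y)$. Let $\mu(x)$ be the matrix of multiplication by $x\in F$ in
this basis. Choose a nonzero $\Delta\in\Z[\boldsymbol y]$ such that all the
matrices $\Delta\mu(\eta_i)$ have entries in $\Z[\boldsymbol y]$. The injective
linear map $x\mapsto\Delta^N\mu(x)$ sends a monomial of degree at most $N$ to a
product of $N$ matrices taken from
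$\Delta I,\Delta\mu(\eta_1),\ldots,\Delta\mu(\eta_s)$. The entries of such a
product are integer polynomials in at most $t$ variables, of degree $O(N)$ and
length at most $2^{O(N)}$. Take their $O(N^t)$ coefficients as coordinates.
\end{proof}

The rest is the familiar counting bound for sets with distinct subset sums (see
\cite{Er}). Let $x_1,\ldots,x_n$ be a chain in $\Sh(N)$. Since
$|x_i|>|x_{i+1}|+\cdots+|x_n|$ for every $i$, its $2^n$ subset sums are distinct.
Lemma~\ref{lem:coord}, applied to $\Q(\bxi)$, maps them to distinct vectors of
$\Z^D$ with entries of modulus at most $n2^{Nh+c_0N}$. Therefore
\[
2^n\le\bigl(3n\,2^{(c_0+1)Nh}\bigr)^{c_0N^t}.
\]
Write $n=\lambda N^{t+1}h$. We may assume that $\lambda\ge1$. Take logarithms,
use $\log(N^{t+1}h)\le(t+1)Nh$, and divide by $N^{t+1}h$. This gives
\[
\lambda\le c_0\bigl(\log(3\lambda)+c_0+t+2\bigr),
\]
so $\lambda$ is bounded in terms of $c_0$ and $t$. \qed

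\subsection{Proof of Lemma~\ref{lem:many}}

Define $J$ by $2^J\le N<2^{J+1}$. For $0\le j\le J$, assumption \eqref{eq:hyp}
with $2^j$ in place of $N$ provides $\gamma_j\in\Sh(2^jc)$ such that
$\lambda_j=-\log|\gamma_j|$ satisfies
\[
2^{j(t+1)}h\le\lambda_j\le c\,2^{j(t+1)}h.
\]
With $b=2^{t+1}c$, we have $n\le b\lambda_J$, and $\lambda_{j+1}\le b\lambda_j$
for $j<J$. Divide $n$ by $\lambda_J$, then the remainder by $\lambda_{J-1}$, and
so on, rounding the last quotient up instead of down. The quotients
$a_J,\ldots,a_0$ are integers between $0$ and $b$, and
\[
0\le\sum_{j=0}^Ja_j\lambda_j-n<\lambda_0\le ch.
\]
Let $k$ be the integer part of this difference, so that $2^k\in\Sh(c)$, and put
\[
x_n=2^k\gamma_0^{a_0}\cdots\gamma_J^{a_J}.
\]
Then $n\le-\log|x_n|<n+1$. Since $c+bc(1+2+\cdots+2^J)\le2bcN$, it follows from
\eqref{eq:product} that $x_n\in\Sh(2bcN)$. \qed

\section{Proof of Theorem~\ref{thm:precise}}\label{sec:mahler}

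In this section, implied constants depend only on $f_1,\ldots,f_r$, $q$, $\alpha$
and the choices made in Section~\ref{sec:setup}. We write $\val$ for the order of
vanishing at $z=0$. The \emph{house} of an algebraic number is the largest
modulus of its conjugates.

\subsection{Reduction to a construction of small values}\label{sec:setup}

Let $f_i$ satisfy an equation \eqref{eq:mahler} of order $m_i\ge1$. Form the
column vector $\g=(g_0,\ldots,g_m)$ whose entries are $g_0=1$ and the series
$f_i(z^{q^\ell})$ with $1\le i\le r$ and $0\le\ell<m_i$. The companion matrices
of these equations are invertible, so $\g(z^q)$ is the image of $\g(z)$ under a
matrix in $\mathrm{GL}_{m+1}(\Qb(z))$. Clearing denominators in this matrix and
in its inverse, we get
\begin{equation}\label{eq:system}
a(z)\g(z^q)=A(z)\g(z),\qquad a(z)\g(z)=B(z)\g(z^q).
\end{equation}
Here $a\ne0$ and the entries of $A$ and $B$ are polynomials whose coefficients
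are algebraic integers. Let the integer $\delta\ge1$ bound their degrees, and put
$\nu=\val a$. The field $\Qb(z,\g)$ is stable under $z\mapsto z^q$, so its
transcendence degree over $\Qb(z)$ is $\tau$.

Write $\g=\sum_n\uu_nz^n$. For $n>\nu$, compare the coefficients of $z^{n+\nu}$
in the second equation of \eqref{eq:system}. Since $(n+\nu)/q<n$, this expresses
$\uu_n$ as a sum of at most $2\delta+1$ vectors $\uu_i$ with $i<n$, each
multiplied by a matrix from a fixed finite set. Hence a single number field $\K$
contains $\alpha$ and all coefficients of $a$, $A$, $B$ and $\g$. Let $\OK$ be its
ring of integers and $\bom$ a $\Z$-basis of $\OK$. By induction on $n$, the same
recurrence gives a positive integer $w$ such that, for all $n\ge0$,
\begin{equation}\label{eq:growth}
w^{n+1}\uu_n\in\OK^{m+1}
\quad\text{and the entries of $\uu_n$ have house at most $w^{n+1}$.}
\end{equation}
In particular $\g$ converges for $|z|<1/w$, and \eqref{eq:system} continues it
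meromorphically to the unit disk.

Fix $\ell$ so large that $\beta=\alpha^{q^\ell}$ satisfies $|\beta|\le1/(4w)$ and
$a(z)$ has no zero with $0<|z|\le|\beta|$. We shall apply
Theorem~\ref{thm:criterion} to the point
\[
\bxi=\bigl(f_1(\alpha),\ldots,f_r(\alpha),\ \g(\beta),\ \bom\bigr)\in\C^s.
\]
Its coordinates are the values at $\alpha$ of the functions $f_i(z)$ and
$g_j(z^{q^\ell})$ and of some constants. All of these belong to $\Qb(z,\g)$ and
have no pole at $\alpha$. Any $\tau+1$ of them satisfy a nontrivial polynomial
relation over $\Qb[z]$. After division by a suitable power of $z-\alpha$, the
relation remains nontrivial at $z=\alpha$. Consequently
\begin{equation}\label{eq:trdeg}
\trdeg_\Q\Q(\bxi)\le\tau.
\end{equation}

The next proposition corresponds to \cite[Prop.~4.4.7]{Ni96} and
\cite[Prop.~3.10]{AF26}, where it is derived from the multiplicity estimate. We
prove it directly in Sections~\ref{sec:aux} and~\ref{sec:small}.

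\begin{prop}\label{prop:small}
Assume that $\tau\ge1$. There is a positive integer $\kappa$ such that, for all
integers $N\ge\kappa$ and $k$ with $q^k\ge\kappa N^{\tau+1}$, some
$U\in\Z[X_1,\ldots,X_s]$ satisfies
\begin{gather*}
\deg U\le\kappa N,\qquad\log L(U)\le\kappa Nq^k,\\
\kappa^{-1}N^{\tau+1}q^k\le-\log|U(\bxi)|\le\kappa N^{\tau+1}q^k.
\end{gather*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
If $\tau=0$, the numbers $f_i(\alpha)$ are algebraic by \eqref{eq:trdeg}, and
\eqref{eq:liouville} applies. Let $\tau\ge1$. Given $N\ge1$ and
$h\ge N^{\tau+1}$, use Proposition~\ref{prop:small} with $\kappa N$ in place of
$N$ and with the least $k$ such that $q^k\ge\kappa^{\tau+2}h$. Since
$h\le q^k\le q\kappa^{\tau+2}h$, we obtain \eqref{eq:hyp} with $t=\tau$ and
$c=q\kappa^{2\tau+4}$. In view of \eqref{eq:trdeg}, Theorem~\ref{thm:criterion}
applies to $\bxi$. For polynomials in the first $r$ variables, it gives the
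required bound.
\end{proof}

\subsection{An auxiliary function of controlled order}\label{sec:aux}

Assume from now on that $\tau\ge1$, and let $\Y=(Y_0,\ldots,Y_m)$. By a
\emph{form of degree $N$} we mean a polynomial $R\in\OK[z,\Y]$ that is
homogeneous of degree $N$ in $\Y$. We put $R^*(z)=R(z,\g(z))$, and we let $\|R\|$
be the sum of the houses of the coefficients of $R$. This norm is subadditive and
submultiplicative. So replacing $\Y$ by $A(z)\Y$ or $B(z)\Y$ in a form of degree
$N$ multiplies its norm by at most $2^{O(N)}$. It also adds at most $\delta N$ to
its degree in $z$.

The coefficient of $z^n$ in a product of $N$ power series is a sum of
$\binom{n+N-1}{n}\le2^{n+N}$ products of coefficients. Thus, if
$R^*=\sum_n\rho_nz^n$, then \eqref{eq:growth} shows that
\begin{equation}\label{eq:coeff}
w^{n+N}\rho_n\in\OK
\quad\text{and $\rho_n$ has house at most $\|R\|(2w)^{n+N}$.}
\end{equation}

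We use Siegel's lemma in the following form \cite[Chap.~I, \S2]{La}. Consider $T$
homogeneous linear equations in $n\ge2T$ unknowns, whose coefficients lie in
$\OK$ and have house at most $E\ge1$. They have a nonzero solution in $\OK^n$
whose entries have house at most $c_\K nE$, where $c_\K$ depends only on $\K$.

\begin{lem}\label{lem:aux}
Put $T=\bigl\lfloor\frac N2\binom{N+\tau}{\tau}\bigr\rfloor$, so that
$T\asymp N^{\tau+1}$. For every sufficiently large $N$, there is a form $R$ of
degree $N$ such that
\[
\deg_zR\le\delta N,\qquad\log\|R\|=O(N^{\tau+1}),\qquad T\le\val R^*<qT.
\]
\end{lem}

To lower the order of vanishing we sort exponents by their residues modulo $q$.
These are the Cartier operators, a standard tool for Mahler equations (see, for
example, \cite{Be94}).

\begin{proof}
\emph{Step 1: a first form.} Number the $g_j$ so that $g_1,\ldots,g_\tau$ are
algebraically independent over $\Qb(z)$. We look for a form $R_0$ of degree $N$
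that involves only $z,Y_0,\ldots,Y_\tau$, with $\deg_zR_0<N$ and
$\val R_0^*\ge T$. There are $N\binom{N+\tau}{\tau}\ge2T$ unknown coefficients
and $T$ linear equations. By \eqref{eq:coeff}, after multiplication by $w^{T+N}$
the equations have coefficients in $\OK$ of house at most $(2w^2)^{T+N}$.
Siegel's lemma gives a solution $R_0\ne0$ with $\log\|R_0\|=O(N^{\tau+1})$. As
$g_0=1$ and $g_1,\ldots,g_\tau$ are algebraically independent, $R_0^*\ne0$.

\emph{Step 2: descent.} Suppose that $R_j$ is a form of degree $N$ with
$\deg_zR_j\le\delta N$, and that $v_j=\val R_j^*$ is finite and at least $qT$.
Write
\[
R_j(z,B(z)\Y)=\sum_{i=0}^{q-1}z^iS_i(z^q,\Y).
\]
Each $S_i$ is a form of degree $N$, with $\deg_zS_i\le2\delta N/q\le\delta N$ and
$\|S_i\|\le2^{O(N)}\|R_j\|$. Substituting $\Y=\g(z^q)$ and using
\eqref{eq:system}, we find
\[
a(z)^NR_j^*(z)=\sum_{i=0}^{q-1}z^iS_i^*(z^q).
\]
The left-hand side has order $v_j+\nu N$, and the $i$th term on the right
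collects the exponents congruent to $i$ modulo $q$. Let $R_{j+1}$ be the form
$S_i$ with $i\equiv v_j+\nu N\pmod q$. Then
\[
v_{j+1}=\val R_{j+1}^*=\Bigl\lfloor\frac{v_j+\nu N}{q}\Bigr\rfloor\ge T.
\]
Moreover, since $\tau\ge1$, for large $N$ we have
\begin{equation}\label{eq:gap}
v_j-v_{j+1}\ge\frac{v_j-\nu N}{2}\ge T-\frac{\nu N}{2}\ge N.
\end{equation}
Starting from $R_0$, we therefore reach, after some number $J\ge0$ of steps, a
form $R=R_J$ with $\deg_zR\le\delta N$ and $T\le\val R^*<qT$.

\emph{Step 3: the number of steps.} By \eqref{eq:gap}, the series $z^iR_j^*$ with
$0\le i<N$ and $0\le j\le J$ have distinct orders, so they are linearly
independent. They lie in the $\Q$-span of the monomials of degree at most
$(\delta+2)N$ in $z$ and the entries of $\g$ and $\bom$. These elements generate
a field of transcendence degree $\tau+1$ over $\Q$, so Lemma~\ref{lem:coord}
gives $N(J+1)=O(N^{\tau+1})$. Hence
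\[
\log\|R\|\le\log\|R_0\|+O(NJ)=O(N^{\tau+1}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}\label{sec:small}

What remains is the classical evaluation step of Mahler's method. Let $N$ be
large, let $R$ be given by Lemma~\ref{lem:aux}, and write
$R^*=\sum_{n\ge v}\rho_nz^n$ with $\rho_v\ne0$. Thus $v\asymp N^{\tau+1}$.

By \eqref{eq:coeff}, $w^{v+N}\rho_v$ is a nonzero element of $\OK$ of house at
most $2^{O(N^{\tau+1})}$. The product of its conjugates has modulus at least $1$,
so $\bigl|\log|\rho_v|\bigr|=O(N^{\tau+1})$. For $|z|\le1/(4w)$, \eqref{eq:coeff}
also gives
\[
|R^*(z)-\rho_vz^v|\le2\|R\|(2w)^{N+v+1}|z|^{v+1}
\le2^{O(N^{\tau+1})}|z|\cdot|\rho_vz^v|.
\]
There is therefore a constant $\kappa_0\ge1$ such that the right-hand side is at
most $\frac12|\rho_vz^v|$ when $z=\beta^{q^k}$ and $q^k\ge\kappa_0N^{\tau+1}$.
For these $k$,
\begin{equation}\label{eq:value}
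\log|R^*(\beta^{q^k})|=vq^k\log|\beta|+O(N^{\tau+1}).
\end{equation}

Define forms of degree $N$ by $Q_0=R$ and $Q_{j+1}(z,\Y)=Q_j(z^q,A(z)\Y)$. By
\eqref{eq:system}, $Q_{j+1}^*(z)=a(z)^NQ_j^*(z^q)$, so
\begin{equation}\label{eq:iterate}
Q_k(\beta,\g(\beta))=R^*(\beta^{q^k})\prod_{j=0}^{k-1}a(\beta^{q^j})^N.
\end{equation}
For $q^k\ge\kappa_0N^{\tau+1}$, the recursion also yields
\begin{gather*}
\deg_zQ_k\le\delta N(1+q+\cdots+q^k)\le2\delta Nq^k,\\
\log\|Q_k\|\le\log\|R\|+O(Nk)=O(Nq^k).
\end{gather*}

Fix a positive integer $b$ with $b\beta\in\OK$. The polynomial
$b^{2\delta Nq^k}Q_k(\beta,\Y)$ has coefficients in $\OK$ and norm at most
$2^{O(Nq^k)}$. Expand its coefficients in the basis $\bom$, noting that the
coordinates of an element of $\OK$ are bounded by a constant times its house. We
obtain $U\in\Z[X_1,\ldots,X_s]$ with
\[
U(\bxi)=b^{2\delta Nq^k}Q_k(\beta,\g(\beta)),\qquad
\deg U\le N+1,\qquad\log L(U)=O(Nq^k).
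\]
The polynomial $a(z)/z^\nu$ has no zero in the closed disk $|z|\le|\beta|$, so
$\bigl|\log|a(\beta^{q^j})|\bigr|=O(q^j)$. Now \eqref{eq:value} and
\eqref{eq:iterate} give
\[
-\log|U(\bxi)|=vq^k\log(1/|\beta|)+O(Nq^k).
\]
Since $v\asymp N^{\tau+1}$ and $\tau\ge1$, the right-hand side is
$\asymp N^{\tau+1}q^k$ for large $N$. The proposition thus holds for any
sufficiently large $\kappa$. \qed

\section{Mahler's classification}\label{sec:class}

For $\xi\in\C$ and $d\ge1$, Mahler's exponent $w_d(\xi)$ is the supremum of those
$w$ such that infinitely many $P\in\Z[X]$ of degree at most $d$ satisfy
$0<|P(\xi)|<H(P)^{-w}$. One calls $\xi$ a \emph{$U$-number} if some $w_d(\xi)$ is
infinite. The Liouville numbers are the real numbers with $w_1(\xi)=\infty$. So
Theorem~\ref{thm:Lnumbers} is a case of the next statement, which is
\cite[Cor.~5.2]{AF26} and is deduced in the same way as there.

\begin{coro}
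The set $\mathbf M$ contains no $U$-number.
\end{coro}

\begin{proof}
Let $\xi\in\mathbf M$, and take $C$ and $\tau$ from Theorem~\ref{thm:main} with
$r=1$. Let $w>Cd^\tau$. If $\deg P\le d$ and $0<|P(\xi)|<H(P)^{-w}$, then
$H(P)^{w-Cd^\tau}<e^{Cd^{2\tau+2}}$, which leaves finitely many $P$. Hence
$w_d(\xi)\le Cd^\tau$.
\end{proof}

\section{Concluding remarks}\label{sec:last}

\subsection{Nishioka's theorem}

The assumptions of Theorem~\ref{thm:criterion} force $\trdeg_\Q\Q(\bxi)=t$.
Indeed, the numbers $x_0,x_2,x_4,\ldots$ of Lemma~\ref{lem:many} form a chain in
$\Sh(c_2N)$ with at least $N^{t+1}h/2$ terms. If the transcendence degree were at
most $t-1$, Lemma~\ref{lem:few} would allow only $O(N^th)$ terms. So equality
holds in \eqref{eq:trdeg}.

In the situation of Remark~\ref{rem:system}, one can run Section~\ref{sec:mahler}
with $\g=(1,f_1,\ldots,f_r)$. As $\alpha$ is regular, the entries of $\g(\beta)$
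are $\Qb$-linear combinations of those of $\g(\alpha)$. We thus recover
Nishioka's theorem:
\[
\trdeg_{\Qb}\bigl(f_1(\alpha),\ldots,f_r(\alpha)\bigr)
=\trdeg_{\Qb(z)}(f_1,\ldots,f_r).
\]

\subsection{Numbers algebraic over $M$-values}

The assumptions of Theorem~\ref{thm:criterion} remain true when one appends to
$\bxi$ finitely many numbers that are algebraic over $\Q(\bxi)$. The same proof
therefore gives Theorem~\ref{thm:main} for all complex numbers
$\xi_1,\ldots,\xi_r$ that are algebraic over the field generated by
$\mathbf M_{q,\alpha}$.

\end{document}
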